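# Counting cycle covers modulo prime powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which statistics of the cycle covers of a digraph can be summed in polynomial time modulo an integer. A statistic may be any function of the lengths of the cycles modulo a fixed number, or more generally of their labels in a fixed finite group. The tractable statistics come from the determinant and from the permanent modulo powers of 2. Every other one is as hard as counting satisfying assignments modulo some prime. In particular, the $\alpha$-permanent with $\alpha$ odd is tractable modulo $2^k$ when $\alpha^2\equiv1 \pmod{2^k}$, and is $\oplus$P-hard otherwise. We also show that the statistic used to find shortest even cycles has no tractable analogue for any modulus greater than 2.

## 1. Introduction

We consider two questions about Valiant's theorem [17] that the permanent, which equals the determinant modulo 2, can also be computed in polynomial time modulo $4,8,16,\ldots$. Write $c(\sigma)$ for the number of cycles of a permutation $\sigma$, and put
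$$\operatorname{per}_\alpha M=\sum_{\sigma\in S_n}\alpha^{c(\sigma)}\prod_{i=1}^n M_{i,\sigma(i)} .$$
This is the $\alpha$-permanent [19] or, up to signs, the fermionant [7]. It equals the determinant modulo 2 for every odd $\alpha$. For which $\alpha$, and how far, does the algorithm for the determinant lift to higher powers of 2?

The second question concerns cycle lengths. Björklund, Husfeldt and Kaski [5] find a shortest even cycle in a digraph by evaluating the permanent and determinant in a Galois ring of characteristic 4. This counts, modulo 2, the cycle covers with an odd number of even cycles. Can some other weighting of cycle covers do the same for cycles of length divisible by 3, or by a larger number $s$?

Example 1 of Section 4 answers the first question. The algorithm lifts to the modulus $2^k$ if $\alpha^2\equiv 1\pmod{2^k}$, and beyond that point the problem is $\oplus$P-hard. Thus $\operatorname{per}_3$ is easy modulo 8 and hard modulo 16. Example 3 answers the second question negatively for every $s\ge3$ and every modulus of counting.

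Both answers follow from Theorem 4 of Section 3, our main result, which classifies all statistics of the cycle labels. A tractable statistic can depend only on the total label of the cover and on the parity of its number of cycles.

We do not settle the problem of Arkin, Papadimitriou and Yannakakis [2], which is to decide whether a digraph has a cycle of length divisible by a fixed $s\ge3$. Our result concerns evaluating sums over cycle covers, and it leaves other approaches to that decision problem open.

In characteristic 0 the fermionant was shown to be hard by Mertens and Moore [14] and by de Rugy-Altherre [9], and Curticapean [8] classified the immanants. Mertens and Moore also proved $\oplus$P-hardness for an even value of the parameter. Friedland [12] used permanents and determinants to prove that even cycles exist in regular digraphs. Alon and Linial [1] noted the difficulty of extending this argument to other moduli, and Sivashankar [16] has recently extended it as an existence proof. We know of no earlier classification for odd $\alpha$ modulo powers of 2, or for general statistics.

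Theorem 2 below is known, and we include its short proof for completeness. The switch in Theorem 3 is that of Fortune, Hopcroft and Wyllie [11]. We arrange the switches so that solutions are counted exactly and cover every vertex, which lets two oracle calls cancel all unwanted covers.

## 2. Cycle covers and their statistics

Fix a finite group $\Gamma$ and a finitely generated abelian group $A$. The main cases are $A=\mathbb Z/m\mathbb Z$ and $A=\mathbb Z$. Write $\bar g$ for the image of $g\in\Gamma$ in the abelianization $\Gamma^{\rm ab}$.

A *labelled digraph* is a nonempty digraph, possibly with loops, in which each arc carries an element of $\Gamma$. The label of a directed cycle is the product of the labels of its arcs, and is defined up to conjugacy. A *cycle cover* is a set of vertex-disjoint directed cycles containing every vertex.

A *statistic* $W$ assigns an element $W(g_1,\ldots,g_c)\in A$ to each nonempty finite list of elements of $\Gamma$. Its value must not change when the list is permuted or an entry is replaced by a conjugate. We study
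$$Z_W(G)=\sum W(g_1,\ldots,g_c),$$
where the sum is over the cycle covers of $G$, and $g_1,\ldots,g_c$ are the labels of the cycles in the cover. The statistic is fixed and $G$ is the input. Our algorithms also allow integer weights on the arcs, with each term multiplied by the product of its weights. Our hardness results use no weights.

Call $W$ *elementary* if there are functions $F_0,F_1:\Gamma^{\rm ab}\to A$ such that
$$W(g_1,\ldots,g_c)=F_{c\bmod 2}(\bar g_1\cdots\bar g_c).$$
In what follows $L$ is a list of elements of $\Gamma$, possibly empty, and $1^\ell$ is a list of $\ell$ identity elements.

**Theorem 1.** *A statistic $W$ is elementary if and only if, for all $g,h$ and $L$,*
$$W(g,h,L)=W(gh,1,L),\tag{1}$$
$$W(g,1,1,L)=W(g,L).\tag{2}$$

**Proof.** An elementary statistic clearly satisfies both relations. Conversely, put $f_c(g)=W(g,1^{c-1})$. Repeated use of (1) gives
$$W(g_1,\ldots,g_c)=f_c(g_1\cdots g_c),$$
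and (2) gives $f_{c+2}=f_c$. For $c\ge3$, symmetry of $W$ yields
$$f_c(xyz)=W(x,y,z,1^{c-3})=f_c(xzy).$$
Taking $x=g(zy)^{-1}$, we see that $f_c(g)$ is unchanged when $g$ is multiplied on the right by a commutator. So $f_c$ factors through $\Gamma^{\rm ab}$ for $c\ge 3$, and hence for all $c$. ∎

For a prime $p$, a problem is *$\#_p$P-hard* if an oracle for it lets us compute every $\#$P function modulo $p$ in polynomial time. For $p=2$ this is $\oplus$P-hardness. A polynomial-time algorithm for such a problem would imply $\mathrm{NP}=\mathrm{RP}$ [18]. We use two known results.

- For every prime $p$, counting the independent sets of a graph modulo $p$ is $\#_p$P-hard (Faben [10]).
- For every odd prime $p$, computing the permanent of a $0,1$ matrix modulo $p$ is $\#_p$P-hard (Valiant [17]; see also [3]).

## 3. Rings and switches

We begin with the algorithmic side. The elimination step below is Valiant's [17]. It was extended to polynomial entries in [4], and carried out in Galois rings in [5].

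**Theorem 2.** *Fix $k\ge1$. The permanent of an $n\times n$ matrix over $\mathbb Z[X]$ with entries of degree at most $D$ can be computed modulo $2^k$ in time polynomial in $n$, $D$ and the input length.*

**Proof.** Let $d\ge2$ be least such that $T=2^d-1>nD$, and find a primitive binary polynomial of degree $d$ by search. It lifts uniquely to a monic divisor $h$ of $Y^T-1$ over $\mathbb Z/2^k\mathbb Z$, and the lift can be computed by repeatedly squaring the roots [6, Theorem 1 and its proof].

The Galois ring $R=(\mathbb Z/2^k\mathbb Z)[Y]/(h)$ is local, with residue field $R/2R=\mathbb F_{2^d}$. Let $\xi$ be the class of $Y$. Then $\xi^T=1$, and $1-\xi^j$ is a unit for $0<j<T$. Hence the coefficient of $X^j$ in a polynomial $P$ of degree less than $T$ is
$$T^{-1}\sum_{i=0}^{T-1}P(\xi^i)\,\xi^{-ij}.$$
It therefore suffices to compute permanents over $R$.

We do so modulo $2^r$, by induction on $r\le k$ and on $n$. For $r=1$ the permanent is a determinant over a field.

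For $r>1$, delete the last column of the matrix $M$. The $n$ shortened rows are linearly dependent modulo 2. So there are $\lambda_1,\ldots,\lambda_n\in R$, with some $\lambda_i=1$, such that the combination of the rows of $M$ with these coefficients has its first $n-1$ entries in $2R$. Let $M'$ be $M$ with row $i$ replaced by this combination. Let $M^{(j)}$ be $M$ with row $i$ replaced by row $j$. Then
$$\operatorname{per}M=\operatorname{per}M'-\sum_{j\ne i}\lambda_j\operatorname{per}M^{(j)} .$$
Since $M^{(j)}$ has two equal rows,
$$\operatorname{per}M^{(j)}=2\sum_{s<t}M_{js}M_{jt}\operatorname{per}M[i,j\mid s,t],$$
where $M[i,j\mid s,t]$ omits rows $i,j$ and columns $s,t$. Expanding $\operatorname{per}M'$ along row $i$ gives one minor that is needed modulo $2^r$, and $n-1$ minors with coefficients in $2R$.

In all we need one permanent of order $n-1$ modulo $2^r$, and $O(n^3)$ smaller permanents modulo $2^{r-1}$. The recursion uses $n^{O(k)}$ ring operations. ∎

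For the hardness side, let $H$ be a digraph with distinct vertices $s_1,t_1,s_2,t_2$. A *linkage* is a pair of vertex-disjoint directed paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$.

**Theorem 3.** *Given a graph $K$ with at least one edge and no isolated vertices, one can construct in polynomial time a digraph $H$, with distinct vertices $s_1,t_1,s_2,t_2$, such that:*

1. *no arc enters $s_1$ or $s_2$, and no arc leaves $t_1$ or $t_2$;*
2. *the linkages of $H$ are in bijection with the independent sets of $K$;*
3. *every linkage contains every vertex of $H$.*

**Proof.** We first encode the independent sets as paths in an acyclic digraph $D$. For each vertex $v$ of $K$, each edge $e$ at $v$, and each bit $\beta$, take two *tokens* $P(v,e,\beta)$ and $Q(v,e,\beta)$. Call $P(v,e,\beta)$ and $Q(v,e,1-\beta)$ *partners*. The tokens are arranged in blocks.

- The block of a vertex $v$ consists of two directed paths, one for each $\beta$. The path for $\beta$ passes through all the tokens $P(v,e,\beta)$. The first tokens of these paths are the entries of the block, and the last tokens are its exits.
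- The block of an edge $e=\{u,v\}$ has entries $Q(u,e,0)$, $Q(u,e,1)$ and exits $Q(v,e,0)$, $Q(v,e,1)$. It has an arc from $Q(u,e,\beta)$ to $Q(v,e,\beta')$ unless $\beta=\beta'=1$.

Place the blocks in a row, and join every exit of each block to every entry of the next. Add a source joined to the entries of the first block, and a sink joined from the exits of the last. This is $D$.

A path from source to sink chooses a bit for each vertex of $K$. For each edge it also chooses bits at the two ends, not both 1. Call the path *good* if it contains no two partners. This happens exactly when the bit chosen at each end of each edge agrees with the bit chosen for that vertex. So the good paths correspond to the independent sets of $K$. Moreover, a good path contains exactly one token from every pair of partners.

Number the pairs of partners $1,\ldots,N$, and call the tokens of the $i$th pair $(i,0)$ and $(i,1)$. The vertices of $H$ are
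$$a_0,\ldots,a_N,\qquad b_0,\ldots,b_N,\qquad z,\qquad x_i^j,\ y_i^j,\ u_i^j\quad(1\le i\le N,\ j=0,1).$$
For all $i$ and $j$ there are arcs
$$a_i\to y_i^j\to u_i^j\to a_{i-1},\qquad b_{i-1}\to u_i^{1-j}\to x_i^{j}\to b_i,\qquad x_i^j\to y_i^j .\tag{3}$$
We call $x_i^j\to y_i^j$ the *lane* of the token $(i,j)$. Each arc of $D$ gives one further arc of $H$, from the end of the lane of its tail to the start of the lane of its head. Here $b_N$ stands for the source of $D$ and $z$ for its sink. Set
$$s_1=a_N,\qquad t_1=a_0,\qquad s_2=b_0,\qquad t_2=z.$$
Property 1 is immediate.

Let $(\Pi_1,\Pi_2)$ be a linkage. Suppose that $a_{i-1}\in\Pi_1$ and $b_{i-1}\in\Pi_2$ for some $i\le N$, as is the case for $i=1$. The following steps are then forced.

- The predecessor of $a_{i-1}$ on $\Pi_1$ is $u_i^j$ for some $j=j_i$. So the successor of $b_{i-1}$ on $\Pi_2$ is $u_i^{1-j}$.
- The out-neighbours of $u_i^{1-j}$ are $a_{i-1}$ and $x_i^j$. So $\Pi_2$ continues to $x_i^j$.
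- The in-neighbours of $u_i^j$ are $b_{i-1}$ and $y_i^j$. So $\Pi_1$ comes from $y_i^j$.
- The in-neighbours of $y_i^j$ are $x_i^j$ and $a_i$. So $\Pi_1$ comes from $a_i$.
- The out-neighbours of $x_i^j$ are $y_i^j$ and $b_i$. So $\Pi_2$ continues to $b_i$.

By induction, the bits $j_1,\ldots,j_N$ determine all of $\Pi_1$, and the part of $\Pi_2$ up to $b_N$. These pieces use every vertex except $z$ and those on the lanes of the tokens $(i,1-j_i)$.

On the unused vertices, the only arcs are the lanes themselves and the arcs that come from $D$. The rest of $\Pi_2$ therefore traces a path in $D$ from source to sink that avoids every token $(i,j_i)$. This path is good, so it contains every token $(i,1-j_i)$. This proves property 3.

Conversely, a good path determines the bits $j_i$, and together with the first two paths displayed in (3) it gives a linkage. This proves property 2. ∎

We can now classify the statistics.

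**Theorem 4.** *Let $W$ be a statistic. Suppose that $W$ is elementary and that*
$$F_0(\gamma)+F_1(\gamma)\ \text{ has order a power of 2 for every }\gamma\in\Gamma^{\rm ab},\tag{4}$$
*where the order 1 is allowed. Then $Z_W$ can be computed in polynomial time. In every other case, computing $Z_W$ is $\#_p$P-hard for some prime $p$.*

**Proof.** (i) *$W$ is elementary and satisfies (4).* Let $E_\gamma$ and $O_\gamma$ count the covers with total label $\gamma\in\Gamma^{\rm ab}$ that have, respectively, an even and an odd number of cycles. Then
$$Z_W(G)=\sum_\gamma (E_\gamma-O_\gamma)\,F_0(\gamma)+\sum_\gamma O_\gamma\,\bigl(F_0(\gamma)+F_1(\gamma)\bigr).\tag{5}$$
Choose $k$ so that $2^k$ annihilates all the elements in (4). It is enough to find each $E_\gamma-O_\gamma$ exactly, and each $O_\gamma$ modulo $2^k$.

Write $\Gamma^{\rm ab}$ as a product of cyclic groups of orders $m_1,\ldots,m_r$. Let $G$ have $n$ vertices, and put $B=n|\Gamma|$. To an arc whose label has coordinates $e_1,\ldots,e_r$, with $0\le e_i<m_i$, assign the monomial
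$$X^{e_1+e_2B+\cdots+e_rB^{r-1}} .$$
Let $M$ be the resulting adjacency matrix. Its entries have degree less than $B^r$, which is polynomial in $n$. Adding $n$ exponents produces no carries in base $B$, so the monomial of a cover determines its total label.

Thus $(-1)^n\det M$ gives all the numbers $E_\gamma-O_\gamma$. By Theorem 2, $\operatorname{per}M$ gives all the numbers $E_\gamma+O_\gamma$ modulo $2^{k+1}$. Subtracting and halving gives $O_\gamma$ modulo $2^k$.

(ii) *$W$ is elementary and (4) fails at $\gamma$.* The element $F_0(\gamma)+F_1(\gamma)$ has infinite order, or order divisible by an odd prime $p$. In the first case let $p$ be any odd prime.

Given an unlabelled digraph, label the arcs leaving one vertex by an element $g$ with $\bar g=\gamma$, and label all other arcs by 1. Every cover then has total label $\gamma$. The number $E_\gamma-O_\gamma$ is a determinant up to sign, so by (5) an oracle for $Z_W$ gives $O_\gamma$ modulo $p$. It therefore gives the permanent $(E_\gamma-O_\gamma)+2O_\gamma$ modulo $p$, and this is $\#_p$P-hard.

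(iii) *$W$ is not elementary.* By Theorem 1, some instance of (1) or (2) fails. Let $\delta\ne0$ be its left side minus its right side. Let $p$ be a prime dividing the order of $\delta$, or any prime if that order is infinite.

Let $K$ be a graph with $I$ independent sets. Each isolated vertex multiplies $I$ by 2, so we may assume that $K$ is as in Theorem 3. Let $H$ be the digraph given by that theorem, with all arcs labelled 1. We close it up in two ways.

- $G^{=}(g,h;L)$ has new arcs $t_1\to s_1$ and $t_2\to s_2$, labelled $g$ and $h$.
- $G^{\times}(g,h;L)$ has new arcs $t_1\to s_2$ and $t_2\to s_1$, labelled $g$ and $h$.

In both digraphs we also add, for each entry of $L$, a new vertex carrying a loop with that label.

Every cover contains all the new arcs. Removing them leaves two disjoint paths in $H$ from $\{s_1,s_2\}$ to $\{t_1,t_2\}$, together with some cycles covering the rest of $H$. If the paths form a linkage then there are no cycles, and there are exactly $I$ such configurations, by Theorem 3. Otherwise the paths run from $s_1$ to $t_2$ and from $s_2$ to $t_1$. Let $n_\ell$ be the number of configurations of this second kind with $\ell$ cycles. Then
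$$Z_W\bigl(G^{=}(g,h;L)\bigr)=I\cdot W(g,h,L)+\sum_\ell n_\ell\,W(gh,1^\ell,L),$$
$$Z_W\bigl(G^{\times}(g,h;L)\bigr)=I\cdot W(gh,L)+\sum_\ell n_\ell\,W(g,h,1^\ell,L).$$
The unknown numbers $n_\ell$ cancel in each of the following differences:
$$Z_W\bigl(G^{=}(g,h;L)\bigr)-Z_W\bigl(G^{=}(gh,1;L)\bigr)=I\cdot\bigl(W(g,h,L)-W(gh,1,L)\bigr),$$
$$Z_W\bigl(G^{=}(g,1;1,L)\bigr)-Z_W\bigl(G^{\times}(g,1;L)\bigr)=I\cdot\bigl(W(g,1,1,L)-W(g,L)\bigr).$$
The failing instance is fixed, independently of $K$. So two oracle calls give $I\delta$, and hence $I$ modulo $p$. This is $\#_p$P-hard. ∎

**Corollary.** *Let $\Gamma=\mathbb Z/s\mathbb Z$. The same classification holds for unlabelled digraphs, when the label of a cycle is taken to be its length modulo $s$.*

**Proof.** For the algorithm, label every arc by $1\in\mathbb Z/s\mathbb Z$.

In each digraph used in (ii) and (iii), the label of an arc depends only on its tail $v$. Represent this label by $g_v$ with $0\le g_v<s$. Replace $v$ by a directed path on $s+g_v$ vertices. Let the old arcs into $v$ enter the first of these vertices, and let the old arcs out of $v$ leave the last. The cycle covers of the two digraphs correspond bijectively, and each new cycle has length congruent modulo $s$ to the label of the old one. ∎

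## 4. Generalizations of the determinant and permanent

When $\Gamma$ is trivial, a statistic is just a function $f(c)$ of the number of cycles. Theorem 4 then says that $f$ is tractable if $f(c+2)=f(c)$ for all $c\ge1$ and $f(1)+f(2)$ has order a power of 2, and that it is hard otherwise.

**Example 1. The $\alpha$-permanent modulo $m$.** By the Chinese remainder theorem we may suppose that $m=p^k$. For $f(c)=\alpha^c$ the first condition becomes $\alpha(\alpha^2-1)\equiv0\pmod{p^k}$. The second is automatic for $p=2$, and for odd $p$ it says that $\alpha(\alpha+1)\equiv0\pmod{p^k}$. So $\operatorname{per}_\alpha$ can be computed modulo $p^k$ in polynomial time if
$$\alpha\equiv0,\qquad\text{or}\qquad\alpha\equiv-1,\qquad\text{or}\qquad p=2\ \text{ and }\ \alpha^2\equiv1\pmod{p^k}.$$
In all other cases it is $\#_p$P-hard, even for $0,1$ matrices.

For odd $\alpha\neq\pm1$, the threshold is therefore the largest power of 2 dividing $\alpha^2-1$.

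| $\alpha$ | $\pm3$ | $\pm5$ | $\pm7$ | $\pm9$ | $\pm15$ | $\pm17$ | $\pm31$ |
|---|---|---|---|---|---|---|---|
| polynomial time modulo | 8 | 8 | 16 | 16 | 32 | 32 | 64 |
| $\oplus$P-hard modulo | 16 | 16 | 32 | 32 | 64 | 64 | 128 |

For instance, $\operatorname{per}_3M\equiv2\operatorname{per}M-(-1)^n\det M\pmod 8$. Only $\alpha=\pm1$ give polynomial-time algorithms for every power of 2, unless $\mathrm{NP}=\mathrm{RP}$.

**Example 2. The number of cycles modulo $s$.** The number of cycle covers with an odd number of cycles can be found modulo any fixed power of 2. For $s\ge3$, on the other hand, counting the covers with $c\equiv r\pmod s$ is hard modulo every prime. Indeed, if $f$ is the indicator of this congruence, then $f(c)-f(c+2)=1$ whenever $c\equiv r$.

The same contrast appears in the expansion of $\operatorname{per}_\alpha$ about $\alpha=1$. Its $j$th coefficient is the sum of $\binom cj$ over all covers. Since
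$$\binom{c+2}{j}-\binom cj\equiv\binom c{j-2}\pmod2,$$
this coefficient is tractable modulo 2 for $j=0,1$, and is $\oplus$P-hard for every fixed $j\ge2$.

**Example 3. Cycles of length divisible by $s$.** Let $\Gamma=\mathbb Z/s\mathbb Z$. Say that a statistic *detects* cycles of length divisible by $s$ if it is not identically zero, but vanishes on every list with no entry 0.

For $s=2$, the number of even cycles modulo 2 is such a statistic. It equals $c+g_1+\cdots+g_c$ modulo 2, so it is elementary, and it is tractable. This is the statistic used in [5].

**Theorem 5.** *Let $s\ge3$, and let $W$ be a statistic that detects cycles of length divisible by $s$. Then computing $Z_W$ on unlabelled digraphs is $\#_p$P-hard for some prime $p$.*

**Proof.** In any list, replace each entry 0 by the three nonzero residues $1,1,s-2$. This changes neither the sum of the list nor the parity of its length. An elementary statistic that vanishes on lists with no entry 0 therefore vanishes identically. So $W$ is not elementary, and the Corollary applies. ∎

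**Example 4. Products of cycle weights.** Let $R$ be a finite commutative local ring with residue characteristic $p$. Let $w:\Gamma\to R$ be a nonzero class function, and put
$$W(g_1,\ldots,g_c)=w(g_1)\cdots w(g_c).$$
For example, $w$ might be minus the trace of a representation of $\Gamma$.

Suppose that $W$ is elementary, and put $\alpha=w(1)$. Relation (2) gives $(\alpha^2-1)w(g)=0$ for all $g$. If $\alpha$ were not a unit then $\alpha^2-1$ would be one, and $w$ would vanish. So $\alpha$ is a unit, and taking $g=1$ gives $\alpha^2=1$. Relation (1) gives $w(g)w(h)=\alpha w(gh)$, so $\chi=\alpha w$ is a homomorphism from $\Gamma$ to the unit group of $R$.

Conversely, if $w=\alpha\chi$ with $\alpha^2=1$ and $\chi$ such a homomorphism, then $W$ is elementary, with $F_0=\chi$ and $F_1=\alpha\chi$. Condition (4) then holds exactly when $p=2$ or $\alpha=-1$.

So $Z_W$ is computable in polynomial time when $w=-\chi$, or when $p=2$ and $w=\alpha\chi$ with $\alpha^2=1$. For every other nonzero $w$ it is $\#_p$P-hard.

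## References

1. N. Alon and N. Linial, Cycles of length 0 modulo $k$ in directed graphs, *J. Combin. Theory Ser. B* **47** (1989), 114–119.
2. E. M. Arkin, C. H. Papadimitriou and M. Yannakakis, Modularity of cycles and paths in graphs, *J. ACM* **38** (1991), 255–274.
3. A. Ben-Dor and S. Halevi, Zero-one permanent is #P-complete, a simpler proof, *Proc. 2nd Israel Symposium on Theory and Computing Systems* (1993), 108–117.
4. A. Björklund and T. Husfeldt, Shortest two disjoint paths in polynomial time, *SIAM J. Comput.* **48** (2019), 1698–1710.
5. A. Björklund, T. Husfeldt and P. Kaski, The shortest even cycle problem is tractable, *Proc. 54th ACM Symposium on Theory of Computing* (2022), 117–130.
6. A. R. Calderbank and N. J. A. Sloane, Modular and $p$-adic cyclic codes, *Des. Codes Cryptogr.* **6** (1995), 21–35.
7. S. Chandrasekharan and U.-J. Wiese, Partition functions of strongly correlated electron systems as "fermionants", arXiv:1108.2461.
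8. R. Curticapean, A full complexity dichotomy for immanant families, *Proc. 53rd ACM Symposium on Theory of Computing* (2021).
9. N. de Rugy-Altherre, Determinant versus permanent: salvation via generalization?, *Computability in Europe 2013*, Lecture Notes in Comput. Sci. **7921**, 87–96.
10. J. Faben, The complexity of counting solutions to generalised satisfiability problems modulo $k$, arXiv:0809.1836.
11. S. Fortune, J. Hopcroft and J. Wyllie, The directed subgraph homeomorphism problem, *Theoret. Comput. Sci.* **10** (1980), 111–121.
12. S. Friedland, Every 7-regular digraph contains an even cycle, *J. Combin. Theory Ser. B* **46** (1989), 249–252.

14\. S. Mertens and C. Moore, The complexity of the fermionant and immanants of constant width, *Theory Comput.* **9** (2013), 273–282.

16\. V. Sivashankar, Zero-sum cycles in regular digraphs, arXiv:2608.14515.

17\. L. G. Valiant, The complexity of computing the permanent, *Theoret. Comput. Sci.* **8** (1979), 189–201.

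18\. L. G. Valiant and V. V. Vazirani, NP is as easy as detecting unique solutions, *Theoret. Comput. Sci.* **47** (1986), 85–93.

19\. D. Vere-Jones, A generalization of permanents and determinants, *Linear Algebra Appl.* **111** (1988), 119–124.
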